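# Fermionic scattering equations and worldsheet formulae for 10d and 11d superamplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albonico, Geyer and Mason proved that formulae built on the polarized scattering equations give the tree amplitudes of maximal super Yang–Mills theory and supergravity in six dimensions. We prove the corresponding theorem for the parent theories: 10d super Yang–Mills, type IIA and IIB supergravity, and 11d supergravity. It holds for any number of particles and all external states, and establishes formulae proposed by Geyer and Mason. We also give a definition of the integrand that is manifestly linear in the states: it is the unique solution of a set of *fermionic scattering equations*, normalized by the CHY Pfaffian. The Pfaffian is shown to be non-zero exactly when the polarized scattering equations can be solved. As a consequence we obtain fermionic partners of the BCJ relations.

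## 1 Introduction

Tree amplitudes of massless theories take a very economical form when written as integrals over marked Riemann spheres. Twistor strings gave the first examples in four dimensions [1]. Cachazo, He and Yuan (CHY) found bosonic formulae in every dimension [2], which were proved for Yang–Mills theory in [3] and derived from ambitwistor strings in [4].

In six dimensions, supersymmetry was incorporated by means of rational maps [5] and of the polarized scattering equations [6]. The two approaches are related through a Lagrangian Grassmannian [7]. The main theorem of Albonico, Geyer and Mason [8] is that the polarized formulae factorize, and that those for $(1,1)$ super Yang–Mills and $(2,2)$ supergravity equal the tree S-matrix.

Less is known in ten and eleven dimensions. In 10d, superamplitudes can be written as pure spinor correlators [9, 10], and a fermionic CHY integrand can be reconstructed from amplitudes that are already known [11]. In 11d, an attempt at a pure spinor ambitwistor string met an obstruction [12], while a BRST-invariant $n$-point worldline correlator has recently been proposed [13]. Supersymmetric recursion relations are discussed in [14].

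The closest work is that of Geyer and Mason [15], who proposed explicit polarized formulae in 10d and 11d. They checked supersymmetry and the reduction to 4d and outlined factorization, but left a recursive proof open. Bandos [16] then found a fermionic differential equation obeyed by their supersymmetry factor. Supersymmetry and the correct graviton amplitudes do not by themselves determine a superamplitude. In 11d the Ward identities have $256^{n-4}$ independent solutions, against only $44^n$ all-graviton components.

Our main result is a proof of these formulae for all four maximally supersymmetric theories. The six-dimensional S-matrices of [8] follow by restricting the momenta. We first show that each solution of the scattering equations determines a larger, maximal set of anticommuting supercharges, and that these fix the integrand. Factorization then reduces to gluing sections of a vector bundle at a node. Finally we prove that the theories admit no contact terms, so that no separate estimate of the large-shift behaviour of Feynman diagrams is needed.

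Several of the tools are borrowed. The spinor bundle on the sphere was introduced in [8, 15]. Characterizing a free-fermion state by the modes that extend over a surface is the method of the operator formalism [17], and the link between Pfaffians and non-trivial orthogonal bundles is familiar from [18]. Our shift combines that of BCFW [19] with the soft shift of [20], and we use supersymmetry to fix two external states as in [21].

Section 2 sets up notation and states the results. Sections 3 and 4 construct the integrand, §5 proves factorization and §6 completes the recursion. Section 7 gives some consequences and §8 lists open questions.

## 2 Review and summary of results

### 2.1 The CHY ingredients

Let $V=\mathbb C^D$ and let $N\subset V$ be the cone of non-zero null vectors. Let $\mathcal K_n\subset N^n$ consist of momenta that sum to zero and are not all proportional. This is a smooth irreducible variety of dimension $n(D-1)-D$. For $2\le |I|\le n-2$ put $K_I=\sum_{i\in I}k_i$. The *channel divisors* $K_I^2=0$ are reduced and irreducible, and are distinct apart from $I\leftrightarrow I^c$. These elementary facts hold for $D\geq5$, and follow by solving for two momenta in terms of the others.

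Write $\omega$ for the canonical bundle of the sphere and $\Delta=\sum_i\sigma_i$ for the divisor of marked points. Set
$$
P=\sum_i\frac{k_i\,d\sigma}{\sigma-\sigma_i},\qquad P_i=\sum_{j\ne i}\frac{k_j}{\sigma_{ij}},\qquad \mathcal U=\sum_{i<j}k_i\cdot k_j\log\sigma_{ij}.
$$
We regard $P$ as a section of $V\otimes\omega(\Delta)$ whose value at $\sigma_i$ is its residue $k_i$. The scattering equations $k_i\cdot P_i=0$ are equivalent to $d\,\mathcal U=0$ and to $P^2=0$. We call a solution *admissible* if $P$ has no zeros.

The Jacobian $\det{}'\Phi$ is the Hessian determinant of $\mathcal U$ with three points $\sigma_i,\sigma_j,\sigma_l$ held fixed, divided by $(\sigma_{ij}\sigma_{jl}\sigma_{li})^2$. The Parke–Taylor factor of a cyclic order $\rho$ is $\mathrm{PT}(\rho)=\prod_i\sigma_{\rho(i)\rho(i+1)}^{-1}$.

Given polarizations $e_i\in k_i^\perp$, take odd variables $\alpha_i,\beta_i$ and put $\chi_i=\alpha_ik_i+\beta_ie_i$. The CHY matrix $M$ is the skew matrix of the quadratic form
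$$
\mathsf S=\sum_{i<j}\frac{\chi_i\cdot\chi_j}{\sigma_{ij}}+\sum_i\alpha_i\beta_i\,e_i\cdot P_i,\qquad\text{and}\qquad \mathrm{Pf}'M=\frac1{\sigma_{ij}}\int\alpha_i\alpha_j\,e^{\mathsf S}. \tag{2.1}
$$
Here $\int$ extracts the coefficient of $\prod_l\alpha_l\beta_l$. We use the following standard facts, valid on the scattering equations [2]. The matrix $M$ has the two null vectors $(\alpha_l,\beta_l)=(1,0)$ and $(\sigma_l,0)$, so $\mathrm{Pf}'M\ne0$ exactly when $\dim\ker M=2$. The reduced Pfaffian is independent of $i,j$, is linear in each $e_l\in k_l^\perp/k_l$, and has the Möbius weight of $\mathrm{PT}$.

### 2.2 Supersymmetry in 10d and 11d

Let $\mathbb S$ be the space of supersymmetry parameters, of dimension $2r$.

| theory | $D$ | $\mathbb S$ | $r$ | top helicity $m$ | degree $w$ |
|---|---|---|---|---|---|
| super Yang–Mills | 10 | $\mathbf{16}$ | 8 | 1 | $4-n$ |
| IIA supergravity | 10 | $\mathbf{16}\oplus\mathbf{16}'$ | 16 | 2 | 2 |
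| IIB supergravity | 10 | $\mathbf{16}\oplus\mathbf{16}$ | 16 | 2 | 2 |
| 11d supergravity | 11 | $\mathbf{32}$ | 16 | 2 | 2 |

Clifford multiplication $\gamma(v)$ exchanges $\mathbb S$ with the space $\mathbb S'$ of opposite chiralities, where $\mathbb S'=\mathbb S$ in 11d. On states of momentum $k$,
$$
\{Q(\eta),Q(\eta')\}=B_k(\eta,\eta'):=\eta^TC\gamma(k)\eta' .
$$
For $k\in N$ the radical of $B_k$ is $\ker\gamma(k)=\gamma(k)\mathbb S'$. The quotient $W_k=\mathbb S/\gamma(k)\mathbb S'$ is the little-group spin space, of dimension $r$. The supermultiplet $\mathcal H_k$ is an irreducible graded Clifford module for $(W_k,B_k)$. Its bosonic wavefunctions are tensors on $k^\perp/k$, and its fermionic wavefunctions carry in addition a spinor annihilated by $\gamma(k)$.

A non-zero null $e\in k^\perp/k$ defines the *top state* $e^{\otimes m}$ and the Lagrangian (maximal null) subspace
$$
L_e=\ker\gamma(e)\subset W_k .
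$$
The supercharges $Q(L_e)$ raise the helicity defined by $e$, so they annihilate the top state. Dually, for null $c$, let $\langle c|$ be the functional that contracts the gluon or graviton polarization with $c^{\otimes m}$ and vanishes on the other fields. Up to scale it is the only functional with $\langle c|\,Q(L_c)=0$.

The sum over states in a propagator is a vector $\iota_K\in\mathcal H_{-K}\otimes\mathcal H_K$. It is annihilated by the sum of the two supercharges $Q(\eta)$, and satisfies
$$
\big(\langle c|\otimes\langle c'|\big)\,\iota_K=(c\cdot c')^m. \tag{2.2}
$$
We write $A_L\circ A_R$ for the contraction of two functionals with $\iota_K$.

### 2.3 Tree amplitudes

The tree superamplitude $A_n$ is a functional on the graded tensor product $\bigotimes_i\mathcal H_{k_i}$, with the momentum delta function removed. In the Yang–Mills case it is colour-ordered. The only field theory input to our proof consists of the following standard properties.

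* **(A1)** $A_n$ is holomorphic on $\mathcal K_n$ away from the channel divisors, and is annihilated by the total supercharge $Q(\eta)=\sum_iQ_i(\eta)$.
* **(A2)** At fixed wavefunctions, a component with $n_f$ fermions is homogeneous of degree $w-n_f/2$ in the momenta.
* **(A3)** Near a generic point of a channel divisor, $K_I^2A_n$ is holomorphic and restricts to $-2A_L\circ A_R$. For Yang–Mills it restricts to zero if $I$ is not consecutive.
* **(A4)** On top states, $A_3=(\sigma_{12}\sigma_{23}\sigma_{31}\,\mathrm{Pf}'M)^m$, which is the Yang–Mills vertex or its square.

The constants in (A3) and (A4) are conventions, reached by a rescaling $A_n\to\nu g^{n-2}A_n$.

### 2.4 The formulae

We first recall the polarized scattering equations of [15]. Choose null polarizations $e_i$, a basis $\epsilon_i^a$ of $L_{e_i}$, and the dual basis $\xi_{ia}$ of a complementary Lagrangian subspace, where $a=1,\dots,r/2$. The unknowns are $v_{ia}\in W_{k_i}$ and $u_{ia}\in\mathbb C^r$, with $u_{ia}\cdot u_{ib}=0$. Put
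$$
\lambda(\sigma)\eta=\sum_{i,a}\frac{u_{ia}\,B_{k_i}(\epsilon_i^a,\eta)}{\sigma-\sigma_i}\sqrt{d\sigma}.
$$
The equations are, for all $\eta,\eta'\in\mathbb S$,
$$
\lambda\eta\cdot\lambda\eta'=B_P(\eta,\eta'),\qquad u_{ia}\cdot\lambda(\sigma_i)\eta=B_{k_i}(v_{ia},\eta),\qquad B_{k_i}(v_{ia},\epsilon_i^b)=\delta_a^b. \tag{2.3}
$$
Functionals on the states can be represented as functions of odd supermomenta $q_i^a$. Then $Q_i(\epsilon^a_i)=q_i^a$, $Q_i(\xi_{ia})=\partial/\partial q_i^a$, and the top component sits at $q=0$. Up to ordering conventions, the supersymmetry factor of [15] is $e^F$ with
$$
F=\sum_{i<j}\frac{u_{ia}\cdot u_{jb}}{\sigma_{ij}}\,q_i^aq_j^b-\frac12\sum_iB_{k_i}(v_{ia},\xi_{ib})\,q_i^aq_i^b . \tag{2.4}
$$

For a description that needs none of these choices, define for $\zeta\in\mathbb S'$ the odd operators
$$
G_{ij}(\zeta)=Q_i\big(\gamma(k_j)\zeta\big)+Q_j\big(\gamma(k_i)\zeta\big).
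$$
They are superpartners of the Mandelstam invariants, since $\{Q(\eta),G_{ij}(\zeta)\}=2\,k_i\cdot k_j\;\eta^TC\zeta$. The *fermionic scattering equations* for a functional $\Psi$ are
$$
\Psi\,Q(\eta)=0,\qquad \Psi\sum_{j\ne i}\frac{G_{ij}(\zeta)}{\sigma_{ij}}=0\qquad\text{for all }\eta,\ \zeta,\ i. \tag{2.5}
$$

**Theorem 1.** *Consider any of the four theories, with $n\ge3$.*

1. *On each admissible solution of the scattering equations there is a unique solution $\Psi$ of (2.5) whose value on top states is $(\mathrm{Pf}'M)^m$, for all null polarizations simultaneously.*
2. *On such a solution, the equations (2.3) can be solved if and only if $\mathrm{Pf}'M\ne0$. Their solution is then unique up to $O(r)$, and $\Psi=(\mathrm{Pf}'M)^me^F$.*
3. *For generic momenta all solutions are simple and admissible, and the tree superamplitudes are*
$$
\text{super Yang–Mills:}\quad\sum_{\text{solutions}}\frac{\mathrm{PT}(\rho)\,\Psi}{\det{}'\Phi},\qquad\qquad\text{supergravity:}\quad\sum_{\text{solutions}}\frac{\Psi}{\det{}'\Phi}. \tag{2.6}
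$$

We denote the sums (2.6) by $\mathcal A_n$, so that part 3 asserts $\mathcal A_n=A_n$.

## 3 Little-group bundles and the polarized scattering equations

An admissible solution defines two vector bundles on the sphere,
$$
\mathcal V=P^\perp/P,\qquad \mathcal W=\mathbb S/\gamma(P)\mathbb S'.
$$
Their fibres at $\sigma_i$ are $k_i^\perp/k_i$ and $W_{k_i}$. The first has a non-degenerate scalar product. The second has the non-degenerate form $B_P$, with values in $\omega(\Delta)$. Clifford multiplication by $\mathcal V$ exchanges $\mathcal W$ with the bundle $\mathcal W'$ built in the same way from $\mathbb S'$.

### 3.1 A maximal set of supercharges

For use in §5, the next lemma allows the sphere to be nodal. In that case $\omega$ is the dualizing sheaf, and $P$ is still assumed to be null and nowhere zero.

**Lemma 3.1.** *Evaluation at the marked points embeds $H^0(\mathcal W)$ as a Lagrangian subspace $\Lambda\subset\bigoplus_iW_{k_i}$. It varies holomorphically in families.*

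**Proof:** Since $\mathcal W$ is a quotient of a trivial bundle in genus zero, $H^1(\mathcal W)=0$. The form $B_P$ gives $\mathcal W(-\Delta)\cong\mathcal W^*\otimes\omega$. By Serre duality, $H^0(\mathcal W(-\Delta))=0$ and $H^1(\mathcal W(-\Delta))=H^0(\mathcal W)^*$. Hence
$$
0\to H^0(\mathcal W)\to\bigoplus_iW_{k_i}\to H^0(\mathcal W)^*\to0
$$
is exact, and $\Lambda$ has half the total dimension. It is null by the residue theorem applied to $B_P(s,s')$. The vanishing of $H^1(\mathcal W)$ implies that the spaces $H^0(\mathcal W)$ form a vector bundle in any family. $\square$

The space $\bigotimes_i\mathcal H_{k_i}$ is an irreducible Clifford module for $\bigoplus_iW_{k_i}$. The functionals annihilated by $Q(s)=\sum_iQ_i(s(\sigma_i))$ for all $s\in H^0(\mathcal W)$ therefore form a line, and this line varies holomorphically.

**Lemma 3.2.** *On a smooth sphere this line is the solution space of (2.5).*

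**Proof:** Let $\mathcal R$ be the kernel of $\mathbb S\to\mathcal W$. Multiplication by $\gamma(P)$ makes $\mathcal R(\Delta)$ a quotient of $\mathbb S'\otimes\omega^{-1}$, so $H^1(\mathcal R(\Delta))=0$. The sections of $\mathcal W$ are thus exactly the classes of the functions
$$
\eta+\sum_i\frac{\gamma(k_i)\zeta_i}{\sigma-\sigma_i}.
$$
The constant term gives $Q(\eta)$. The $i$th term has the value $-\gamma(k_i)\zeta_i/\sigma_{ij}$ at $\sigma_j$. Subtracting $\gamma(P)\zeta_i/d\sigma$, which is zero in $\mathcal W$, shows that its value at $\sigma_i$ is $-\gamma(P_i)\zeta_i$. Its supercharge is therefore $-\sum_{j\neq i}G_{ij}(\zeta_i)/\sigma_{ij}$. $\square$

### 3.2 Polarization data and the Pfaffian

Null polarizations modify these bundles at the marked points. Near $\sigma_i$ put $z=\sigma-\sigma_i$ and choose a frame $E,\bar E,T_1,\dots,T_{D-4}$ of $\mathcal V$ as follows. The vectors $E,\bar E$ are null, with $E\cdot\bar E=1$ and $E(\sigma_i)=e_i$. The $T$'s are orthonormal and orthogonal to both. Then $\mathcal W=\mathcal W_+\oplus\mathcal W_-$, where the summands are the kernels of $\gamma(E)$ and $\gamma(\bar E)$. Define, near each $\sigma_i$,
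$$
\mathcal V_e=\langle z^{-1}E,\ z\bar E,\ T\rangle,\qquad \mathcal W_e=\mathcal W_+\oplus z\,\mathcal W_- , \tag{3.1}
$$
and similarly $\mathcal W'_e$.

These definitions do not depend on the frame. Sections of $\mathcal W_e$ are the sections of $\mathcal W$ with $s(\sigma_i)\in L_{e_i}$. Sections of $\mathcal V_e$ are the $\psi$ with at most a simple pole, with residue along $e_i$, such that
$$
(\psi\cdot E)(\sigma_i)=0. \tag{3.2}
$$
Two null extensions $E$ of $e_i$ differ by $zE'$ with $E'(\sigma_i)\cdot e_i=0$, so they give the same condition.

By (3.1), the scalar product on $\mathcal V_e$ is non-degenerate, and $B_P$ is a non-degenerate $\omega$-valued form on $\mathcal W_e$. Clifford multiplication by $\mathcal V_e$ exchanges $\mathcal W_e$ and $\mathcal W_e'$.

Write $h(\mathcal V)=\dim H^0(\mathcal V\otimes\omega^{1/2})$. Every bundle on the sphere is a sum of line bundles, so a self-dual bundle is trivial exactly when $h=0$.

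**Lemma 3.3.** *We have $\dim\ker M=2+h(\mathcal V_e)$. Hence $\mathrm{Pf}'M\ne0$ if and only if $\mathcal V_e$ is trivial.*

**Proof:** Let $\mathcal T\subset P^\perp\otimes\omega^{1/2}(\Delta)$ be the preimage of $\mathcal V_e\otimes\omega^{1/2}$. The line bundle spanned by $P$ is $\omega(\Delta)^{-1}$, so
$$
0\to\mathcal O(1)\to\mathcal T\to\mathcal V_e\otimes\omega^{1/2}\to0
$$
is exact, and $\dim H^0(\mathcal T)=2+h(\mathcal V_e)$. A section of $\mathcal T$ has the form
$$
\psi=\sum_i\frac{\alpha_ik_i+\beta_ie_i}{\sigma-\sigma_i}\sqrt{d\sigma},
$$
where $\alpha_i,\beta_i$ are now complex numbers, and is subject to $P\cdot\psi=0$ and (3.2). Let $\psi_i$ be its regular part at $\sigma_i$.

The product $P\cdot\psi$ is a section of $\omega^{3/2}$ with at most simple poles. It vanishes exactly when its residues do:
$$
k_i\cdot\psi_i+\beta_i\,e_i\cdot P_i=0 .
$$
For (3.2), lift $E$ to $e_i+zE'+O(z^2)$ in $P^\perp$. Then $e_i\cdot E'=0$ and $k_i\cdot E'=-e_i\cdot P_i$, and the condition becomes
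$$
e_i\cdot\psi_i-\alpha_i\,e_i\cdot P_i=0 .
$$
These $2n$ linear forms are $\partial\mathsf S/\partial\alpha_i$ and $\partial\mathsf S/\partial\beta_i$, which are the rows of $M$. $\square$

**Lemma 3.4.** *On every admissible solution there are null polarizations with $\mathrm{Pf}'M\neq0$.*

**Proof:** The lifting argument just used shows that sections of $\mathcal V\otimes\omega^{1/2}$ are represented by $\psi$ with all $\beta_i=0$. So $h(\mathcal V)\le n$. Now modify the bundle at one point at a time.

Suppose that $h>0$ before the $i$th step. Then some section $\psi$ is non-zero at $\sigma_i$, and we choose $e_i$ with $e_i\cdot\psi(\sigma_i)\ne0$. A section $\psi'$ of the new bundle cannot have a pole at $\sigma_i$, since $\psi\cdot\psi'$ would then be a one-form with a single simple pole. The new sections are therefore the old ones that satisfy (3.2), and $h$ drops by one.

Suppose instead that $h=0$. Then a new section is determined by its residue, so $h\le1$ after the step.

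After $n$ steps we thus have $h(\mathcal V_e)\le1$. This number is even by Lemma 3.3, because $M$ is skew and of even size. So it is zero. $\square$

### 3.3 Existence and uniqueness of solutions

**Proposition 3.5.** *The solutions of (2.3) correspond bijectively to isometries $\mathcal W_e\cong\mathbb C^r\otimes\omega^{1/2}$. If $\mathrm{Pf}'M\ne0$, such an isometry exists and is unique up to $O(r)$.*

**Proof:** If $\mathcal V_e$ is trivial, each spinor summand of $\mathcal W_e$ is a bundle of irreducible modules for a constant even Clifford algebra. It is therefore a fixed module tensored with a line bundle. The $\omega$-valued form forces this line bundle to be $\omega^{1/2}$. So an isometry exists, and two isometries differ by a constant orthogonal matrix.

Given an isometry, sections of $\mathcal W$ become $\mathbb C^r$-valued spinors with simple poles at the $\sigma_i$. The residue identifies $W_{k_i}/L_{e_i}$ with a null subspace $U_i\subset\mathbb C^r$. Let $u_{ia}$ be the image of $\xi_{ia}$. The constant section $\eta$ then becomes $\lambda\eta$, which gives the first equation of (2.3). A basis of $H^0(\mathcal W)$ is
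$$
s_{ia}=\frac{u_{ia}\sqrt{d\sigma}}{\sigma-\sigma_i}. \tag{3.3}
$$
Put $v_{ia}=s_{ia}(\sigma_i)\in W_{k_i}$. This equals $\xi_{ia}$ modulo $L_{e_i}$, which is the third equation. The second is the residue at $\sigma_i$ of $B_P(s_{ia},\eta)$.

Conversely, the first equation of (2.3) makes $\lambda$ an isometry from $\mathcal W$ to $\mathbb C^r\otimes\omega^{1/2}$ away from $\Delta$. Its residue at $\sigma_i$ annihilates $L_{e_i}$, so it is holomorphic on $\mathcal W_e$. It preserves a non-degenerate form, so it is an isomorphism. $\square$

## 4 The integrand

To normalize $\Psi$, we must show that its top component has the same dependence on the polarizations as $(\mathrm{Pf}'M)^m$. We compare the two one leg at a time.

**Lemma 4.1.** *Let $\Psi$ be annihilated by $\Lambda$, and let the null polarizations $e_j$ satisfy $\mathrm{Pf}'M\ne0$. Fix $i$, and keep all other particles in their top states. There is a non-zero null $c\in k_i^\perp/k_i$ such that the resulting functional on $\mathcal H_{k_i}$ is a multiple of $\langle c|$, and such that $\mathrm{Pf}'M$ with $e_i$ replaced by $e'$ is a multiple of $c\cdot e'$.*

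**Proof:** The bundle $\mathcal V_e$ is trivial. Let $f$ be its constant section that agrees with $z\bar E$ at $\sigma_i$. It is null. By (3.1), $f/z$ is a regular section of $\mathcal V$ near $\sigma_i$ with a non-zero value $c$ there.

In the trivializations of $\mathcal W_e$ and $\mathcal W'_e$ the map $\gamma(f)$ is constant, and evaluating it at $\sigma_i$ shows that its kernel is $U_i$. Hence $\gamma(f/z)s_{ia}=0$, and so $s_{ia}(\sigma_i)\in L_c$. These $r/2$ values are independent, so they span $L_c$. For $j\ne i$ we have $s_{ia}(\sigma_j)\in L_{e_j}$, which annihilates the $j$th top state. The identities $\Psi Q(s_{ia})=0$ therefore say that the functional on $\mathcal H_{k_i}$ is annihilated by $Q(L_c)$. This proves the first claim.

If $e'$ is null and $c\cdot e'=0$, then $f\sqrt{d\sigma}/z$ satisfies (3.2) for $e'$, and Lemma 3.3 gives $\mathrm{Pf}'M=0$. Such vectors $e'$ span $c^\perp$, so the second claim follows by linearity. $\square$

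**Proof of Theorem 1, parts 1 and 2:** Let $\Psi\ne0$ solve (2.5). Its top component is non-zero exactly when $\Lambda$ is transverse to $\bigoplus_iL_{e_i}$, that is, when $H^0(\mathcal W_e)=0$. By Proposition 3.5 this holds wherever $\mathrm{Pf}'M\ne0$. This set of polarizations is connected, and it is non-empty by Lemma 3.4.

On this set, Lemma 4.1 shows that
$$
\Psi(e_1^{\otimes m},\dots,e_n^{\otimes m})\big/(\mathrm{Pf}'M)^m
$$
is independent of each $e_i$. It is therefore a non-zero constant, which we scale to 1. By continuity the identity then holds for all null polarizations, which proves part 1.

If $\mathrm{Pf}'M=0$, the top component vanishes. Then $H^0(\mathcal W_e)\neq0$, and (2.3) has no solution by Proposition 3.5. If $\mathrm{Pf}'M\ne0$, we expand the values of the sections (3.3) in the bases $\epsilon,\xi$, using the residues of $B_P(s_{ia},s_{jb})$. This gives
$$
Q(s_{ia})=\frac{\partial}{\partial q_i^a}+B_{k_i}(v_{ia},\xi_{ib})\,q_i^b-\sum_{j\ne i}\frac{u_{ia}\cdot u_{jb}}{\sigma_{ij}}\,q_j^b=\frac{\partial}{\partial q_i^a}-\frac{\partial F}{\partial q_i^a}.
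$$
Here $B_{k_i}(v_{ia},\xi_{ib})$ is skew in $a,b$, because $B_P(s_{ia},s_{ib})=0$. Hence $\Psi=(\mathrm{Pf}'M)^me^F$. $\square$

Two consequences will be used below. First, $\Psi$ is holomorphic on the whole space of admissible solutions, since by Lemma 3.4 it can always be normalized locally on a non-vanishing top component. Second, with this normalization Lemma 4.1 reads
$$
\Psi(e_1^{\otimes m},\dots,\,\cdot\,,\dots,e_n^{\otimes m})=\langle c|,\qquad c\cdot e'=\mathrm{Pf}'M\big|_{e_i\to e'} . \tag{4.1}
$$

## 5 Factorization

### 5.1 Absence of spurious singularities

**Lemma 5.1.** *The admissible solutions form a submanifold of $\mathcal K_n\times\mathfrak M_{0,n}$, cut out transversally by the scattering equations. The momenta that have an inadmissible solution lie in a subvariety of codimension at least two. For generic momenta, every solution is simple and the curve $[P]:\mathbb{CP}^1\to\mathbb PV$ is unramified at the marked points.*

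**Proof:** At fixed $\sigma_i$, the polynomial $\Pi=P\prod_i(\sigma-\sigma_i)$ is a section of $V\otimes\mathcal O(d)$ with $d=n-2$. The mass-shell conditions and the scattering equations together say that $\Pi^2=0$.

If $\Pi$ has no zeros, contraction with $\Pi$ maps $\wedge^2V$ onto $P^\perp(d)$. So $H^1(P^\perp(d))=0$, and the linearization $\delta\Pi\mapsto\Pi\cdot\delta\Pi$ is onto $H^0(\mathcal O(2d))$. Such $\Pi$ therefore form a manifold of dimension $(D-2)(d+1)+1$. Adding the $n-3$ moduli gives $\dim\mathcal K_n$.

If $\Pi$ has $b\ge1$ zeros, we factor them out and repeat the count. The dimension is smaller by $b(D-3)\ge2$.

A non-constant curve has finitely many ramification points, so ramification at a marked point also lowers the dimension. Simplicity for generic momenta follows from Sard's theorem. $\square$

As the momenta vary, solutions have limits in the compactification $\overline{\mathfrak M}_{0,n}$. The limiting $P$ is null, and hence so is its residue at each node. A limit in the boundary therefore requires $K_I^2=0$ for each node. Off the channel divisors, the solutions form a compact subvariety of the affine variety $\mathfrak M_{0,n}$, so they are finite in number.

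An isolated admissible solution contributes holomorphically to $\mathcal A_n$ even when it is multiple. Indeed, $\Psi$ extends locally off the submanifold of Lemma 5.1, and the sum over nearby solutions is a residue integral over a fixed contour. Thus $\mathcal A_n$ is holomorphic off the channel divisors and a set of codimension two.

### 5.2 The channel poles

**Proposition 5.2.** *The sums $\mathcal A_n$ satisfy (A3).*

**Proof:** Relabel so that $1,2\in I$ and $n-1,n\notin I$, and put $K=K_I$ and $l=|I|$. We use $i,j$ for labels in $I$ and $p$ for the others. Fix $\sigma_{n-1},\sigma_n$ and write
$$
\sigma_i=\varepsilon x_i,\qquad x_1=0,\quad x_2=1 .
$$
At $\varepsilon=0$ the left sphere has a node of momentum $-K$ at $x_0=\infty$, and the right sphere has a node of momentum $K$ at $\sigma=0$. We omit the powers of $x_0$, which cancel between the integrand and the Jacobian. The treatment of the bosonic factors follows [2, 3].

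*The measure.* The potential has the expansion
$$
\mathcal U=\tfrac12K^2\log\varepsilon+\mathcal U_L+\mathcal U_R+\varepsilon\,\mathcal F+O(\varepsilon^2),\qquad \mathcal F=-\Big(\sum_ix_ik_i\Big)\cdot\Big(\sum_p\frac{k_p}{\sigma_p}\Big).
$$
At a generic point of the divisor, the left and right momenta are generic and no other channel is on shell. The boundary solutions are then the pairs of left and right solutions.

The two vectors in $\mathcal F$ lie in $K^\perp$. They are the tangents at the node of the two curves $[P]$, so they are non-zero modulo $K$ by Lemma 5.1. We may rotate the right-hand momenta by the stabilizer of $K$, which acts irreducibly on $K^\perp/K$. Hence $\mathcal F\neq0$ generically, for each of the finitely many pairs.

By the implicit function theorem, each pair extends to a unique holomorphic branch of solutions, on which $\tfrac12K^2+\varepsilon\mathcal F=O(\varepsilon^2)$. In the coordinates $(\log\varepsilon,x_i,\sigma_p)$ the first diagonal entry of the Hessian is $\varepsilon\mathcal F+O(\varepsilon^2)$, and all entries between different blocks are $O(\varepsilon)$. The change of coordinates has Jacobian $\varepsilon^{l-1}$. Therefore
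$$
\frac1{\det{}'\Phi}=-\frac2{K^2}\,\frac{\varepsilon^{2(l-1)}}{\det{}'\Phi_L\,\det{}'\Phi_R}\,\big(1+O(\varepsilon)\big). \tag{5.1}
$$
Since the boundary solutions are isolated, the remaining solutions are again finite in number. Generically they are admissible, and so they contribute holomorphically.

*The Parke–Taylor factor.* Direct substitution gives
$$
\varepsilon^{l-1}\,\mathrm{PT}\to-\mathrm{PT}_L\,\mathrm{PT}_R \tag{5.2}
$$
if $I$ is consecutive. Otherwise the limit is zero.

*The Pfaffian.* The left, right and mixed terms of $\mathsf S$ have leading parts $\varepsilon^{-1}\mathsf S_L$, $\mathsf S_R$ and $X\cdot Y$, where $X=\sum_i\chi_i$ and $Y=-\sum_p\chi_p/\sigma_p$. Insert $\alpha_1\alpha_n$ in (2.1). The remaining $2l-1$ left variables must be supplied by at most $l-1$ left terms and at least one mixed term. So $\varepsilon^{l-1}\mathrm{Pf}'M$ is holomorphic at $\varepsilon=0$, and
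$$
\varepsilon^{l-1}\,\mathrm{Pf}'M\to-c_L\cdot c_R,\qquad c_L=-\int\alpha_1X\,e^{\mathsf S_L},\qquad c_R=\frac1{\sigma_n}\int\alpha_nY\,e^{\mathsf S_R}. \tag{5.3}
$$
Now apply (2.1) on each component, reducing on the node and on particle $1$ or $n$. With polarization $e$ at the node, this gives $\mathrm{Pf}'M_L=c_L\cdot e$ and $\mathrm{Pf}'M_R=c_R\cdot e$. Thus $c_L$ and $c_R$ are the vectors that appear in (4.1). By Lemma 3.4 and the rotation argument above, at a generic point we can choose the external polarizations so that $c_L\cdot c_R\ne0$.

*The supersymmetric integrand.* By Lemma 3.1, the line annihilated by $\Lambda$ extends holomorphically to $\varepsilon=0$. There a section of $\mathcal W$ is a pair $(s_L,s_R)$ whose values agree at the node. The supercharge that it defines on the external legs is $Q(s_L)+Q(s_R)$ minus the two nodal terms. The first two terms annihilate $\Psi_L\otimes\Psi_R$, and the sum of the nodal terms annihilates $\iota_K$. So $\Psi_L\circ\Psi_R$ lies in the limiting line.

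By (4.1) and (2.2), the top component of $\Psi_L\circ\Psi_R$ is $(c_L\cdot c_R)^m\neq0$. Comparison with (5.3) shows that $\varepsilon^{m(l-1)}\Psi$ is holomorphic, with
$$
\varepsilon^{m(l-1)}\,\Psi\to(-1)^m\,\Psi_L\circ\Psi_R . \tag{5.4}
$$

Multiply (5.1) by (5.4), and in the Yang–Mills case also by (5.2). The powers of $\varepsilon$ cancel, as do the signs from the integrand. Summing over pairs of solutions gives $K^2\mathcal A_n\to-2\,\mathcal A_L\circ\mathcal A_R$. $\square$

## 6 Recursion and boundary terms

It remains to show that $\mathcal A_n$ and $A_n$ cannot differ by a term without poles. In this section $\mathcal C$ denotes a functional on $\bigotimes_i\mathcal H_{k_i}$ that is holomorphic on all of $\mathcal K_n$, with $n\ge4$.

### 6.1 Soft limits

**Lemma 6.1.** *Let $k_j\to0$ with fixed direction and fixed wavefunction, while the other momenta tend to non-zero values that are not all proportional. Then $\mathcal C$ remains holomorphic.*

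**Proof:** The sum of the other momenta defines a submersion to $V$. Locally, the kinematics is therefore parametrized by a small $k_j\in N$ and by further independent coordinates, which we hold fixed. Expand $\mathcal C$ in a Laurent series under $k_j\to tk_j$. The coefficient of $t^\ell$ is a holomorphic section of $\mathcal H^*\otimes\mathcal O(\ell)$ on the quadric $\mathbb PN$.

Restrict this section to the conic of null directions in a non-degenerate 3-plane. There $\mathcal O(\ell)$ has degree $2\ell$, the bundle $k^\perp/k$ is trivial, and $\ker\gamma(k)$ is a sum of line bundles of degree $-1$. So the coefficient is a section of a sum of line bundles of degree $2\ell$ or $2\ell+1$, and it vanishes for $\ell<0$. Such conics cover $\mathbb PN$. $\square$

### 6.2 The shift

**Proposition 6.2.** *If $\mathcal C$ is annihilated by the total supercharge and satisfies (A2), then $\mathcal C=0$.*

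**Proof:** Take generic momenta and distinct non-zero numbers $b_3,\dots,b_n$. Let $T=\{k_1,k_2\}^\perp$ and write
$$
-\sum_{j\ge3}b_jk_j=b_1k_1+b_2k_2+\tau,\qquad\tau\in T .
$$
The null vectors $t_1\in T$ for which $t_2=\tau-t_1$ is also null form a variety of dimension at least $D-4$. Choose one with $t_1,t_2\ne0$ and with $t_1$ not proportional to the projection to $T$ of any $k_j$, $j\geq 3$. Put $y_1=b_1k_1+t_1$ and $y_2=b_2k_2+t_2$. The shift
$$
k_1(z)=k_1+zy_1,\qquad k_2(z)=k_2+zy_2,\qquad k_j(z)=(1+b_jz)k_j\quad(j\ge3)
$$
preserves the mass-shell conditions and momentum conservation. For arbitrary fixed wavefunctions $\phi_j$, consider
$$
g(z)=\mathcal C\big(k(z);\,y_1^{\otimes m},y_2^{\otimes m},\phi_3,\dots,\phi_n\big).
$$
The shifted momenta lie in $\mathcal K_n$ except at $z=-1/b_j$. At each such point exactly one particle is soft, and the others are not all proportional by the choice of $t_1$. By Lemma 6.1, $g$ is entire.

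As $z\to\infty$, the momenta $k(z)/z$ tend to $(y_1,y_2,b_3k_3,\dots,b_nk_n)\in\mathcal K_n$. Modulo $k_1(z)$ we have $y_1=-k_1/z$, and $k_1$ is a polarization that remains regular at infinity. The same holds for particle 2. Homogeneity now gives
$$
g(z)=O(z^{\,w-2m}).
$$
The exponent is $2-n$ for Yang–Mills and $-2$ for gravity, so $g=0$. Thus $\mathcal C$ vanishes when particles 1 and 2 are in the top states of $t_1$ and $t_2$, whatever the other states are.

Since $k_1\cdot k_2\ne0$, the map $\mathbb S\to W_{k_1}\oplus W_{k_2}$ is an isomorphism. The Ward identity therefore lets us trade any supercharge acting on particle 1 alone, or on particle 2 alone, for supercharges acting on particles $3,\dots,n$. The two top states generate $\mathcal H_{k_1}\otimes\mathcal H_{k_2}$, so induction on the number of supercharges gives $\mathcal C=0$ at generic momenta, and hence everywhere. $\square$

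**Proof of Theorem 1, part 3:** For $n=3$ the map $\mathbb S\to\bigoplus_iW_{k_i}$ has kernel $\ker\gamma(k_1)\cap\ker\gamma(k_2)$, of dimension $r/2$. Its image has dimension $3r/2$ and is therefore all of $\Lambda$. So $A_3$ is proportional to $\Psi$, and (A4) gives $A_3=\mathcal A_3$.

Let $n\ge4$ and assume the result for fewer particles. The sum $\mathcal A_n$ is supersymmetric by (2.5). The Pfaffian has degree $n-2$ in the momenta and $\det{}'\Phi$ has degree $2n-6$, so the top components of $\mathcal A_n$ have degree $w$. The equations (2.5) are preserved under $k\to tk$ when fermionic wavefunctions are scaled by $t^{1/2}$. By the uniqueness of $\Psi$, (A2) then holds for all components.

By §5.1, Proposition 5.2 and the induction hypothesis, $\mathcal C=\mathcal A_n-A_n$ is holomorphic outside a subvariety of codimension two. By Hartogs' theorem it extends to the manifold $\mathcal K_n$, and by Proposition 6.2 it vanishes. $\square$

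## 7 Amplitude relations and dimensional reduction

The scattering equations imply the BCJ relations [22] through an identity among Parke–Taylor factors [23]. Applying the same identity to (2.5) gives relations that mix different colour orders with different external states.

**Corollary 7.1.** *For all $\zeta\in\mathbb S'$, the tree superamplitudes of 10d super Yang–Mills theory satisfy*
$$
\sum_{l=1}^{n-2}A_n(1,\dots,l,n,l+1,\dots,n-1)\;\sum_{j=1}^lG_{nj}(\zeta)=0 . \tag{7.1}
$$

**Proof:** Inserting $n$ between $l$ and $l+1$ multiplies $\mathrm{PT}(1,\dots,n-1)$ by $\sigma_{n,l+1}^{-1}-\sigma_{nl}^{-1}$. The sum over $l$ then telescopes to
$$
\frac1{\sigma_{n,n-1}}\sum_{j<n}G_{nj}(\zeta)-\sum_{j<n}\frac{G_{nj}(\zeta)}{\sigma_{nj}} .
$$
Momentum conservation gives $\sum_{j<n}G_{nj}(\zeta)=Q(\gamma(k_n)\zeta)$. Both terms therefore annihilate $\Psi$ by (2.5). $\square$

Anticommuting (7.1) with the total supercharge replaces $G_{nj}$ by $k_n\cdot k_j$. The fundamental BCJ relation is thus the supersymmetry variation of (7.1).

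Lemma 5.1 holds in any dimension $D\geq5$. Generic six-dimensional momenta therefore have only simple admissible solutions, and (2.6) remains valid for them by continuity. It then gives the superamplitudes of $(1,1)$ super Yang–Mills and $(2,2)$ supergravity, which are the subject of the recursion theorem of [8]. The same argument applies in five, seven, eight and nine dimensions.

For type II supergravity, $\Lambda$ is a direct sum, so $\Psi$ is the tensor product of two Yang–Mills integrands. Keeping only bosons in the second factor replaces that factor by $\mathrm{Pf}'M$. This is the consistent truncation to pure $\mathcal N=1$ supergravity in 10d, so the formula for that theory follows as well.

## 8 Discussion

The polarized scattering equations amount to a trivialization of the bundle $\mathcal W_e$, and the CHY Pfaffian detects whether one exists. The variables $u_{ia}$ and $v_{ia}$ depend non-linearly on the polarizations and cease to exist where the Pfaffian vanishes. The product $(\mathrm{Pf}'M)^me^F$ is nevertheless linear in the states and regular, because it represents a functional defined by $\mathcal W$ alone.

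Our argument does not cover the Born–Infeld formula of [15]. Proposition 6.2 needs $w<2m$, which fails for brane theories, and information about soft limits would have to be supplied. We have also not treated Einstein–Yang–Mills amplitudes or loops.

Finally, the proof makes no use of a quantized worldsheet theory. It would be interesting to derive (2.5) in eleven dimensions as the Ward identities of an anomaly-free ambitwistor string.
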